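\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Zh}{\mathrm{Zh}}
\newcommand{\VB}{\mathit{VB}}
\newcommand{\VP}{\mathit{VP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bx}{\mathsf{x}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Lie superalgebra invariants detect almost classical braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
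Chrisman and Poudel attached two Reshetikhin-Turaev functors on virtual tangles to each Lie superalgebra $\mathfrak{gl}(m|n)$. They proved that on an almost classical (AC) tangle the two agree up to a conjugation given by an Alexander numbering. We prove a converse for virtual braids: a virtual braid is AC if and only if their identity holds for all of its cables and all $m,n$. A single test with $\mathfrak{gl}(m|1)$ suffices once $m$ and the cable are large enough.

The proof also shows that the cabled invariants separate virtual braids. Hence every pure virtual braid group is residually torsion-free nilpotent and every virtual braid group is residually finite. We show that the converse fails for cables of bounded width, and that it fails for links. Finally, we disprove the Chrisman-Poudel slice conjecture for every $m\ge 2$, using a slice virtual knot on no diagram of which the generalized $U_q(\mathfrak{gl}(m|m))$ polynomial vanishes.
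\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The arcs of a classical link diagram can always be given an Alexander numbering. The virtual links having a diagram with this property are called \emph{almost classical} (AC). They are exactly the virtual links that bound a Seifert surface in some thickened surface \cite{BGHNW}. The standard obstruction is the theorem of Silver and Williams \cite{SW} that an AC link has generalized Alexander polynomial zero. Boden and Chrisman \cite{BC} extended this to knots concordant to AC knots, and so to slice knots.

Chrisman and Poudel \cite{CP} placed the Silver-Williams Theorem in an infinite family. For each $\mathfrak{gl}(m|n)$ they defined two functors on framed rotational virtual tangles. The first, $Q^{m|n}$, depends on a variable $q$. The second, $\widetilde Q^{m|n}\circ\Zh$, passes through Bar-Natan's $\Zh$-construction and depends on a further variable $w$. Their main theorem (\cite{CP}, Theorems 1 and 5.1.3) says that the two functors take conjugate values on an AC tangle, and gives the conjugating matrix. With Davis, they later used related functors to bound the virtual genus \cite{CDP}. The theorem of \cite{CP} is a necessary condition for a tangle to be AC. In this paper we ask when it is sufficient.

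\subsection{A converse for virtual braids}
Write $\rho$ and $\widetilde\rho$ for the representations of the virtual braid groups $\VB_N$ given by $Q^{m|n}$ and $\widetilde Q^{m|n}\circ\Zh$. Let $X=\mathrm{diag}(I_m,wI_n)$, and put $X^k=X^{k_1}\otimes\cdots\otimes X^{k_N}$ for $k\in\Z^N$. An Alexander numbering has \emph{type} $(k,l)$ if its labels are $k$ along the bottom of the diagram and $l$ along the top. A virtual braid is AC if it is equivalent, as a virtual tangle, to a diagram with a numbering of some type $(k,k)$. In that case the Chrisman-Poudel theorem reads $\widetilde\rho(\beta)=X^k\rho(\beta)X^{-k}$.

Let $\beta^{(r)}\in\VB_{rN}$ be obtained from $\beta$ by replacing each strand with $r$ parallel strands. Let $k^{(r)}\in\Z^{rN}$ be obtained from $k$ by replacing each $k_i$ with $rk_i+r-1,\ldots,rk_i+1,rk_i$. Numberings pass to cables, so a numbering of $\beta$ of type $(k,l)$ gives
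\begin{equation}\label{eq_main}
\widetilde\rho\big(\beta^{(r)}\big)=X^{l^{(r)}}\,\rho\big(\beta^{(r)}\big)\,X^{-k^{(r)}}.
\end{equation}
Our main result is that these identities characterize the existence of a numbering.

\begin{thm}\label{thm_A}
For each $\beta\in\VB_N$ there is an integer $m_0$ such that the following are equivalent for all $k,l\in\Z^N$.
\begin{enumerate}
\item Some braid word for $\beta$ has an Alexander numbering of type $(k,l)$.
\item As a virtual tangle, $\beta$ is equivalent to a diagram with such a numbering.
\item Equation \eqref{eq_main} holds for all $m,n,r$.
\item Equation \eqref{eq_main} holds for one triple $(m,n,r)$ with $r\ge m\ge m_0$ and $n\ge1$.
\end{enumerate}
In particular, $\beta$ is almost classical if and only if (3), or equivalently (4), holds for some $k=l$.
\end{thm}

The form of the conjugating matrix cannot be dropped from the statement. The braid $\sigma_1\chi_1\sigma_1^{-1}$ is not AC (\cite{CP}, Example 5.2.2). It is conjugate to the AC braid $\chi_1$, so $\rho$ and $\widetilde\rho$ take conjugate values on all of its cables.

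\subsection{Application: separating virtual braids}
Bar-Natan \cite{BN} proved that cabled $\mathfrak{gl}(m)$ invariants separate classical braids. Our argument gives the virtual analogue. Let $\VP_N$ denote the pure virtual braid group.

\begin{thm}\label{thm_B}
If $\beta\in\VB_N$ is nontrivial, then $Q^{m|n}(\beta^{(r)})\ne 1$ whenever $r\ge m\ge m_0$ and $n\ge 0$. Consequently, for every $N$, the group $\VP_N$ is residually torsion-free nilpotent, the group $\VB_N$ is residually finite, and the finite type invariants of Goussarov-Polyak-Viro \cite{GPV} separate $\VB_N$.
\end{thm}

For $N=3$, residual torsion-free nilpotence and separation by finite type invariants are due to Bardakov, Mikhailov, Vershinin and Wu \cite{BMVW}. To our knowledge they were open for $N\ge4$.

\subsection{Examples $\&$ the slice conjecture}
Theorem \ref{thm_A} needs cables of unbounded width, and it does not extend to all virtual tangles. Below, $\widetilde f^{\,m|n}_L(q,w)$ is the generalized $U_q(\mathfrak{gl}(m|n))$ polynomial of \cite{CP}. It is the value of $\widetilde Q^{m|n}\circ\Zh$ on a link diagram $L$, multiplied by $q^{(n-m)\mathrm{wr}(L)}$.

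\begin{thm}\label{thm_C}
(1) For all $N\ge3$ and $r_0\ge1$, there is a non-AC braid $\beta\in\VP_N$ such that $\widetilde\rho(\beta^{(r)})=\rho(\beta^{(r)})=1$ for all $m,n$ and all $r\le r_0$.

(2) There is a diagram $L$ of a non-AC virtual link such that $\widetilde f^{\,m|n}_{L^{(r)}}(q,w)$ is independent of $w$ for all $m,n,r$.
\end{thm}

By analogy with \cite{BC}, Chrisman and Poudel conjectured that $\widetilde f^{\,m|m}$ vanishes on slice virtual knots for all $m$ (\cite{CP}, Conjecture 7.6.2). For $m\ge2$ this polynomial is sensitive to virtual curls, so a weaker form of the conjecture would ask only for one diagram on which it vanishes. Even this is false.

\begin{thm}\label{thm_D}
There is a slice virtual knot $K$, having a diagram with six classical crossings, such that $\widetilde f^{\,m|m}_D(q,w)\neq0$ for every diagram $D$ of $K$ and every $m\ge2$.
\end{thm}

We do not decide whether Theorem \ref{thm_A} extends to knots or string links, nor whether $m_0$ can be chosen independently of $\beta$.

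\subsection{Organization}
Section \ref{sec_prelim} fixes conventions. It also recalls the over-then-under (OU) form of a virtual braid, due to Chterental \cite{Ch} and to Bar-Natan, Dancso and van der Veen \cite{BDV}. Section \ref{sec_color} shows that colorings by factorized groups detect whether the OU form has a numbering. The coloring rule is the Yang-Baxter map of Weinstein-Xu \cite{WX} and Lu-Yan-Zhu \cite{LYZ}, and the groups come from square complexes as in Burger-Mozes \cite{BM} and Wise \cite{Wise}. Section \ref{sec_free} contains the main new step, which reduces arbitrary factorized groups to groups of unipotent matrices. Section \ref{sec_limit} recovers the matrix colorings from the cabled $R$-matrix at $q=1$ and proves Theorems \ref{thm_A} and \ref{thm_B}. The principle that conjugation by an $R$-matrix degenerates to a factorization map is well known (see e.g. Kashaev-Reshetikhin \cite{KR}); we prove the version that we need. Theorems \ref{thm_C} and \ref{thm_D} are proved in Section \ref{sec_calc}.

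\section{Diagrammatic Preliminaries}\label{sec_prelim}

\subsection{String diagrams $\&$ Alexander numberings}
A \emph{string diagram} is a virtual tangle diagram with $N$ strands, each running from the bottom to the top, and no closed components. Braid words in the classical generators $\sigma_i^{\pm1}$ and the virtual generators $\chi_i$ are examples. Diagrams are \emph{equivalent} if they are related by classical and virtual Reidemeister moves, including both kinds of curl. An \emph{arc} is a piece of the diagram obtained by cutting both strands at every classical crossing.

Turn a classical crossing so that its strands point upwards. We call its over-arcs on the left and right $o_L,o_R$, and its under-arcs $u_L,u_R$. The incoming arcs are $o_L,u_R$ at a positive crossing and $u_L,o_R$ at a negative one. For $k\in\Z^N$, a string diagram has a unique integer labeling $\ell_k$ of its arcs that equals $k$ along the bottom and satisfies
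\begin{equation}\label{eq_label}
\ell_k(o_L)=\ell_k(o_R)+1,\qquad \ell_k(u_L)=\ell_k(u_R)+1
\end{equation}
at every classical crossing $c$. Put $\ind(c)=\ell_k(o_R)-\ell_k(u_R)$. The labeling is an \emph{Alexander numbering} exactly when all these indices vanish. The next lemma is an instance of Manturov's parity projection \cite{Man}, which was applied to AC knots in \cite{BGHNW}.

\begin{lemma}\label{lem_proj}
If a braid word $\beta$ is equivalent to a string diagram $D$ with a numbering of type $(k,l)$, then $\beta$ is equivalent to a braid word with such a numbering.
\end{lemma}

\begin{proof}
Let $P$ be the operation that makes every crossing of nonzero index virtual. Consider a classical Reidemeister move in a disc. The tangles in the disc before and after the move are classical, so they have Alexander numberings with equal boundary values. On each strand in the disc, $\ell_k$ differs from this numbering by a constant. Hence the move changes neither these constants nor the labels outside the disc, and the index of a crossing in the disc is the difference of two of the constants. If all the constants agree, $P$ carries the move to the same move. Otherwise, some strand in the disc has only virtual crossings after applying $P$, and we get a detour move. Thus $P$ preserves equivalence.

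Since $P(D)=D$, each $P^j(\beta)$ is equivalent to $D$. For large $j$, the braid word $P^j(\beta)$ is fixed by $P$, so all of its indices vanish. Its top labels are those of $D$.
\end{proof}

\subsection{OU diagrams}
A string diagram is \emph{OU} if each strand meets all of its over-crossings before any of its under-crossings. A \emph{kink} is an arc joining a crossing to itself. A \emph{cancelling pair} consists of two crossings of opposite sign, joined by one arc that is over at both and by another that is under at both. A diagram is \emph{reduced} if it has no kinks and no cancelling pairs.

\begin{theorem}[Chterental \cite{Ch}; see \cite{BDV}, Section 4]\label{thm_ch}
Every pure virtual braid $\beta$ is equivalent to a reduced OU diagram $\mathit{Ch}(\beta)$. If $\beta\neq1$, then $\mathit{Ch}(\beta)$ has a classical crossing.
\end{theorem}

Any virtual braid is a pure one followed by virtual crossings, so it too is equivalent to a reduced OU diagram.

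\subsection{The representations $\&$ their cables}\label{sec_reps}
We recall the formulas of \cite{CP}, Sections 3.2 and 5.2. Let $V$ have basis $\bx_1,\ldots,\bx_{m+n}$. Put $|i|=0$ for $i\le m$ and $|i|=1$ for $i>m$, and call $i$ \emph{even} or \emph{odd} accordingly. With $z=q-q^{-1}$, define
\[
\check R(\bx_i\otimes\bx_j)=\begin{cases}
(-1)^{|i||j|}\bx_j\otimes\bx_i+z\,\bx_i\otimes\bx_j & i<j,\\
(-1)^{|i||j|}\bx_j\otimes\bx_i & i>j,\\
q\,\bx_i\otimes\bx_i & i=j\le m,\\
-q^{-1}\bx_i\otimes\bx_i & i=j>m,
\end{cases}
\]
and $\tau(\bx_i\otimes\bx_j)=(-1)^{|i||j|}q^{|i|-|j|}\bx_j\otimes\bx_i$. Then $\check R^{-1}=\check R-z$. Both $\rho$ and $\widetilde\rho$ send $\chi_i$ to $\tau$, acting on the factors $i,i+1$ of $V^{\otimes N}$. On those factors $\rho(\sigma_i)=\check R$ and $\widetilde\rho(\sigma_i)=(X\otimes1)\check R(X^{-1}\otimes1)$.

For $k=l$, the following lemma is the Chrisman-Poudel theorem applied to cables.

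\begin{lemma}\label{lem_easy}
If a braid word $\beta$ has a numbering of type $(k,l)$, then \eqref{eq_main} holds for all $m,n,r$.
\end{lemma}

\begin{proof}
Since $\check R$ commutes with $X\otimes X$, the matrix $\widetilde\rho(\sigma_i^{\pm1})$ is the conjugate of $\check R^{\pm1}$ by $X^{j+1}\otimes X^j$ for any $j$. Also $\tau=(X^{j'}\otimes X^j)\tau(X^j\otimes X^{j'})^{-1}$. Multiplying over the letters of $\beta$ proves the case $r=1$.

For general $r$, replace each label $j$ with $rj+r-1,\ldots,rj$. The $2r$ strands entering a cabled classical crossing then carry consecutive decreasing labels, and we extend these through the crossing by horizontal position. This is a numbering of $\beta^{(r)}$ of type $(k^{(r)},l^{(r)})$.
\end{proof}

It is convenient to rewrite \eqref{eq_main}. Let $Y=X^{0^{(r)}}$, let $Z_i$ act by $X^r$ on each of the $r$ factors of the $i$-th cable, and let $Z^k=\prod Z_i^{k_i}$. Then $X^{k^{(r)}}=YZ^k$. Put $\rho'(\beta)=Y^{-1}\widetilde\rho(\beta^{(r)})Y$. Lemma \ref{lem_easy}, applied to words of one letter, gives
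\begin{equation}\label{eq_gens}
\rho'(\sigma_i)=Z_i\,\rho\big(\sigma_i^{(r)}\big)Z_i^{-1},\qquad \rho'(\chi_i)=\rho\big(\chi_i^{(r)}\big).
\end{equation}
Equation \eqref{eq_main} becomes
\begin{equation}\label{eq_main2}
\rho'(\beta)=Z^l\rho\big(\beta^{(r)}\big)Z^{-k}.
\end{equation}

\section{Colorings by Factorized Groups}\label{sec_color}

This section proves set-theoretic versions of Theorems \ref{thm_A} and \ref{thm_B}. Colorings are defined in Section \ref{sec_rule}. Section \ref{sec_squares} constructs the groups, and Section \ref{sec_read} applies them to OU diagrams.

\subsection{The coloring rule}\label{sec_rule}
A \emph{factorized group} is a group $G$ with subgroups $G_+,G_-$ such that multiplication $G_+\times G_-\to G$ is bijective. A \emph{morphism} is a homomorphism respecting both subgroups. A \emph{square} is a relation
\[
xy=y'x',\qquad x,x'\in G_+,\quad y,y'\in G_-.
\]
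Its \emph{corners} are the pairs $(x,y)$, $(x,y')$, $(x',y)$ and $(x',y')$. By unique factorization, any one corner can be prescribed freely, and it determines the square.

A \emph{color} is an element $g=(g_+,g_-)$ of the direct product $G^*=G_+\times G_-$. Let $t$ be an automorphism of the factorized group $G$. A \emph{$t$-coloring} assigns a color to each arc so that, at each classical crossing,
\begin{equation}\label{eq_rule}
(t^{-1}o_L)_\delta\,(u_R)_\varepsilon=(t^{-1}u_L)_\varepsilon\,(o_R)_\delta\qquad\text{for }(\delta,\varepsilon)=(+,-),\ (+,+),\ (-,-).
\end{equation}
Here arcs stand for their colors. When $t=1$ we simply say \emph{coloring}. The first relation is a square, and each of the other two can be solved for any of its terms. Hence one over-arc and one under-arc at a crossing can be colored freely, and they determine the other two. For $t=1$, let $S$ be the bijection $(o_L,u_R)\mapsto(u_L,o_R)$. The next lemma is essentially in \cite{WX,LYZ}.

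\begin{lemma}\label{lem_biq}
(1) Let one bundle of parallel strands cross over another in a colored diagram. At each of the four ends, multiply the colors in $G^*$ from left to right. The four products satisfy \eqref{eq_rule} with $t=1$.

(2) The $t$-colorings of equivalent string diagrams correspond bijectively, with the same colors at the endpoints.
\end{lemma}

\begin{proof}
(1) Fix $(\delta,\varepsilon)$. Along a horizontal level, multiply the $\delta$-parts of the over-strands and the $\varepsilon$-parts of the under-strands in order. By \eqref{eq_rule}, this product does not depend on the level.

(2) We check the remaining axioms of a biquandle \cite{FJK}, namely the braid relation and the kink condition. The map $S$ preserves the product of two colors. Apply $\sigma_1\sigma_2\sigma_1$ or $\sigma_2\sigma_1\sigma_2$ to $(f,g,h)$. By (1), in both cases the left output is the first entry of $S(fg,h)$ and the right output is the second entry of $S(f,gh)$. The product of the three outputs is $fgh$, so the middle outputs also agree. Since $S$ commutes with $t\times t$, conjugation by $t^2\times t\times1$ gives the braid relation for $(t\times1)S(t^{-1}\times 1)$.

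The last two relations in \eqref{eq_rule} show that $o_R=u_R$ if and only if $o_L=u_L$. Write these common colors as $h$ and $tg$. The first relation becomes the square $g_+h_-=g_-h_+$. So either of $g,h$ can be prescribed and determines the other, which is the kink condition.
\end{proof}

Thus $\VB_N$ acts on $(G^*)^N$ by sending bottom colors to top colors. We write $\beta\cdot\mathbf g$ for the action with $t=1$.

Now let $M$ be a left module over $\Z[s^{\pm1}][G]$. The group $\widehat G=M\rtimes G$, with product $(v,g)(v',g')=(v+gv',gg')$, is factorized by $M\rtimes G_+$ and $G_-$. Put $t(v,g)=(sv,g)$. A $t$-coloring by $\widehat G$ consists of a coloring by $G$ and a vector $v(e)\in M$ for each arc $e$, subject to
\begin{equation}\label{eq_lin}
v(o_L)=s\,(u_L)_-\,v(o_R),\qquad v(o_L)+s\,(o_L)_+\,v(u_R)=v(u_L)+s\,(u_L)_+\,v(o_R).
\end{equation}
So if $\beta$ has bottom colors $\mathbf g\in(G^*)^N$, its top vectors are obtained from its bottom vectors by an $N\times N$ matrix $J_\beta(\mathbf g,s)$ over $\Z[s^{\pm1}][G]$. This matrix does not depend on $M$, and it is natural for morphisms of $G$. It is a noncommutative form of the generalized Burau matrix. With $s^k=\mathrm{diag}(s^{k_1},\ldots,s^{k_N})$, the analogue of \eqref{eq_main} is
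\begin{equation}\label{eq_J}
J_\beta(\mathbf g,s)=s^{l}J_\beta(\mathbf g,1)s^{-k}.
\end{equation}

\subsection{Square systems}\label{sec_squares}
Let $A,B$ be disjoint alphabets. A \emph{square system} is a set of formal relations $xy=y'x'$, with $x,x'\in A$ and $y,y'\in B$, on which each of the four corner maps to $A\times B$ is injective. It is \emph{complete} if all four are bijective.

Every finite square system has a countable \emph{completion}. If a corner map misses a pair, adjoin a square with that corner whose other two letters are new. The other three corners each contain a new letter, so injectivity persists. Repeat this in an order that eventually treats every missing corner.

Write $F(A)$ for the free group on $A$. The following fact is standard \cite{BM,Wise}.

\begin{lemma}\label{lem_complete}
The group presented by a complete square system contains $F(A)$ and $F(B)$ as subgroups, and is factorized by $G_+=F(A)$ and $G_-=F(B)$.
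\end{lemma}

\begin{proof}
Rewrite words by free cancellation and by the following four rules for each square:
\[
y'x'\to xy,\qquad y'^{-1}x\to x'y^{-1},\qquad yx'^{-1}\to x^{-1}y',\qquad y^{-1}x^{-1}\to x'^{-1}y'^{-1}.
\]
By completeness, exactly one rule $ba\to a_1b_1$ applies to each $b\in B^{\pm1}$ and $a\in A^{\pm1}$. Rewriting terminates, since each step shortens the word or moves a letter of $A^{\pm1}$ to the left. The only nontrivial overlaps are $b^{-1}ba$ and $baa^{-1}$. They resolve, because the same square supplies $b^{-1}a_1\to ab_1^{-1}$ and $b_1a^{-1}\to a_1^{-1}b$. By the diamond lemma, each element is uniquely a reduced word in $A$ followed by a reduced word in $B$.
\end{proof}

\subsection{Coloring an OU diagram}\label{sec_read}

\begin{proposition}\label{prop_OU}
Let $\beta\in\VB_N$ and let $D$ be a reduced OU diagram equivalent to $\beta$.
\begin{enumerate}
\item If $\beta$ acts trivially on $(G^*)^N$ for every factorized group $G$, then $\beta=1$.
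\item If \eqref{eq_J} holds for every $G$ and $\mathbf g$, then $D$ has an Alexander numbering of type $(k,l)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a letter $a_e$ for each arc $e$ that precedes all under-crossings of its strand. Take a letter $b_e$ for each arc $e$ that follows all over-crossings of its strand. Exactly one arc on each strand, its \emph{transition arc}, receives both letters. To each crossing assign the square
\[
a_{o_L}b_{u_R}=b_{u_L}a_{o_R}.
\]
Suppose two crossings have the same image under one of the corner maps. Then they share an over-arc and an under-arc. A shared arc lies on the same side of both crossings, and it is incoming at one and outgoing at the other. So the signs are opposite and the crossings form a cancelling pair. As $D$ is reduced, we therefore have a square system. Let $G=F(A)F(B)$ be the group of a completion.

Color $D$ as follows. Set $e_+=a_e$ and $e_-=b_e$ whenever these letters exist. The $(+,-)$ relations then hold. The $(+,+)$ relations determine the remaining $+$ parts, moving forwards from each transition arc. The $(-,-)$ relations determine the remaining $-$ parts, moving backwards. Let $\mathbf g$ be the tuple of bottom colors.

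Let $W_j$ be the $+$ part of the $j$-th top color. It is built from the letter $a_e$ of the transition arc by applying, at each successive under-crossing of the strand,
\[
W\mapsto a_{o_L}Wa_{o_R}^{-1}\quad\text{(positive crossing)},\qquad W\mapsto a_{o_L}^{-1}Wa_{o_R}\quad\text{(negative crossing)}.
\]
The resulting word is reduced. Indeed, a cancellation with the middle letter would give a kink, and any other cancellation would give a cancelling pair.

(1) If $\beta\cdot\mathbf g=\mathbf g$, then $W_j$ is the letter of the $j$-th bottom arc. Hence $D$ has no classical crossings and $\beta$ is pure. Taking $D=\mathit{Ch}(\beta)$, Theorem \ref{thm_ch} gives $\beta=1$.

(2) Let $M$ be the free $\Z[s^{\pm1}][G]$-module on $\mathbf v_1,\ldots,\mathbf v_N$. Put $s^{k_i}\mathbf v_i$ on the $i$-th bottom arc and extend by \eqref{eq_lin}. In terms of $\bar v(e)=s^{-\ell_k(e)}v(e)$, the equations at a crossing $c$ read
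\begin{align}
\bar v(o_L)&=b_{u_L}\bar v(o_R),\label{eq_over}\\
\big(\bar v(u_L),(u_L)_+\big)&=\big(s^{\ind(c)}\bar v(o_L),a_{o_L}\big)\big(\bar v(u_R),(u_R)_+\big)\big(s^{\ind(c)}\bar v(o_R),a_{o_R}\big)^{-1},\label{eq_under}
\end{align}
where the second is an equation in $M\rtimes G$. Suppose that $e$ has a letter $a_e$ and lies on the strand starting at position $i$. By \eqref{eq_over}, $\bar v(e)=\lambda_e\mathbf v_i$, where $\lambda_e\in F(B)$ has one letter $b_{u_L}^{-\sgn(c)}$ for each crossing $c$ before $e$. This word is reduced, as there are no cancelling pairs. Hence $\bar v(e)$ determines $e$.

Write $W_j=a_{e_1}^{\epsilon_1}a_{e_2}^{\epsilon_2}\cdots$. Expanding \eqref{eq_under} along the strand, we find that $\bar v$ on the $j$-th top arc equals
\begin{equation}\label{eq_fox}
\sum_p\epsilon_p\,s^{d_p}\,P_p\,\bar v(e_p).
\end{equation}
Here $d_p=0$ for the middle letter, and otherwise $d_p$ is the index of the crossing that contributed the $p$-th letter. The word $P_p$ is the prefix of $W_j$ of length $p-1$ if $\epsilon_p=1$, and of length $p$ if $\epsilon_p=-1$. The pairs $(P_p,a_{e_p})$ are the edges of the path $W_j$ in the Cayley tree of $F(A)$. They are distinct because $W_j$ is reduced. By unique factorization in $G$, the vectors $P_p\bar v(e_p)$ are distinct members of the $\Z[s^{\pm1}]$-basis $\{g\mathbf v_i\}$ of $M$.

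Let $l'_j$ be the value of $\ell_k$ on the $j$-th top arc. Equation \eqref{eq_J} says that $s^{l'_j}$ times \eqref{eq_fox} equals $s^{l_j}$ times the value of \eqref{eq_fox} at $s=1$. Thus $l'_j+d_p=l_j$ for all $p$. The middle letter gives $l'_j=l_j$, and so all $d_p$ vanish. Every crossing contributes to some $W_j$, so every index is zero.
\end{proof}

\section{Matrix Representations of the Free Factorized Group}\label{sec_free}

The quantum invariants will give us access only to certain unipotent factorized groups. These are introduced in Section \ref{sec_split}. In Section \ref{sec_sep} we show that they suffice.

\subsection{Split representations}\label{sec_split}
Start with alphabets $A_0=\{a_1,\ldots,a_N\}$ and $B_0=\{b_1,\ldots,b_N\}$ and no squares. Complete this system one square at a time, and let $A_p,B_p$ be the alphabets after $p$ steps. Let $\Gamma=F(A)F(B)$ be the resulting factorized group. Each new square is determined by its old corner. Hence, for any factorized group $G$, any choice of images of the $a_i$ in $G_+$ and the $b_i$ in $G_-$ extends uniquely to a morphism $\Gamma\to G$. In particular, every $\mathbf g\in(G^*)^N$ is the image of the \emph{universal tuple} $\mathbf u=((a_1,b_1),\ldots,(a_N,b_N))$.

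Let $I$ be a finite set with a linear order $<$ and an unrelated strict partial order $\prec$. Let $\nn$ be the nilpotent algebra spanned over $\Q$ by the matrix units $E_{ij}$ with $i\prec j$. For $x\in\nn$, write $x=x^++x^-$ for the upper and lower triangular parts with respect to $<$.

The group $H=1+\nn$ is factorized by $H_\pm=1+\nn^\pm$. To factor $1+x$, solve $y=-(x+xy)^-$ by iteration. This terminates, because each power $\nn^d$ is spanned by matrix units, and then $(1+x)(1+y)\in H_+$. The same argument works after extending scalars, and for any subalgebra closed under $x\mapsto x^\pm$. We call $H$ a \emph{split group}, and a morphism $\pi:\Gamma\to H$ a \emph{split representation} of size $|I|$.

We will use two ways of passing to a submatrix. If $I'\subseteq I$ is convex for $\prec$, then taking the $I'\times I'$ submatrix is a morphism of split groups. If $I'$ is an interval for $<$, it is a homomorphism on $H_+$. There is also a symmetry interchanging $+$ and $-$: exchange $A$ with $B$, exchange the two sides of each square, and reverse $<$.

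\begin{lemma}\label{lem_ded}
Let $\Theta\subset\Gamma$ be finite, and suppose that any two elements of $\Theta$ are distinguished by some split representation. Then every function $\Theta\to\Q$ has the form $\gamma\mapsto\xi\,\pi(\gamma)\,\zeta$ for a split representation $\pi$, a row $\xi$ and a column $\zeta$.
\end{lemma}

\begin{proof}
Direct sums of split representations are split. So are tensor products, if we use the lexicographic order for $<$ and the product order for $\prec$. Hence the functions of the stated form make up a unital algebra. It separates the points of the finite set $\Theta$, so it contains every function on $\Theta$.
\end{proof}

If $c<c'$ are consecutive indices of a split representation $\pi$, then $x\mapsto\pi(x)_{cc'}$ is a homomorphism $\Gamma_+\to\Q$. Call it an \emph{upper character}. Symmetrically, $y\mapsto\pi(y)_{c'c}$ is a \emph{lower character} of $\Gamma_-$.

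\begin{lemma}\label{lem_glue}
Suppose the upper characters span the space of functions on $A_p$. Then each nontrivial $W\in F(A_p)$ is nontrivial in some split representation. The same holds for lower characters and $B_p$.
\end{lemma}

\begin{proof}
The Magnus expansion $x\mapsto1+T_x$ is injective \cite{MKS}. Let $\sum C(x_1,\ldots,x_d)T_{x_1}\cdots T_{x_d}$ be the nonzero term of lowest degree in the expansion of $W-1$. By hypothesis and multilinearity, there are upper characters $\kappa_1,\ldots,\kappa_d$ such that
\begin{equation}\label{eq_magnus}
\sum C(x_1,\ldots,x_d)\,\kappa_1(x_1)\cdots\kappa_d(x_d)\ne0.
\end{equation}
Let $\kappa_j$ come from a representation $\pi_j$ on $I_j$ and indices $c_j<c'_j$. Form $I$ from the disjoint union of the $I_j$ by identifying $c'_j$ with $c_{j+1}$ for each $j<d$.

The sets $I_j$ are glued in a row along single points. So the orders $\prec$ generate a partial order on $I$ in which each $I_j$ is convex and keeps its own order. To extend $<$, first list the indices lying below $c_j$ in the various $I_j$. Then list the $d+1$ \emph{marked} indices $c_1,\ldots,c_d,c'_d$, and then the rest.

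For $x\in A_0\cup B_0$, let $\pi(x)-1$ be the sum of the blocks $\pi_j(x)-1$. This defines a split representation $\pi$. Its $I_j\times I_j$ submatrix is a morphism that agrees with $\pi_j$ on $A_0\cup B_0$, so it equals $\pi_j$. The marked indices form an interval for $<$. Restricting to them gives a homomorphism from $\Gamma_+$ to upper unitriangular matrices of size $d+1$, with superdiagonal $\kappa_1,\ldots,\kappa_d$. The top right entry of the image of $W$ is \eqref{eq_magnus}. The last claim follows by symmetry.
\end{proof}

\subsection{The separation theorem}\label{sec_sep}

\begin{theorem}\label{thm_sep}
For each finite $\Theta\subset\Gamma$ there is a split representation $\pi$ such that the matrices $\pi(\gamma)$, $\gamma\in\Theta$, are linearly independent.
\end{theorem}

\begin{proof}
We show by induction on $p$ that the upper characters span the functions on $A_p$ and the lower characters span the functions on $B_p$. Given this statement for $p$, Lemma \ref{lem_glue} and unique factorization in split groups show that split representations distinguish all elements of $F(B_p)F(A_p)$. These sets exhaust $\Gamma$. The theorem then follows by applying Lemma \ref{lem_ded} to the indicator function of each point of $\Theta$ and taking a direct sum.

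For $p=0$, use matrices of size $2$. Assume the statement for $p-1$. It suffices to find an upper character that vanishes on $A_{p-1}$ but not on the new letter of $A_p$, and a lower character with the corresponding property. By the symmetry between $+$ and $-$, we may assume that the old corner of the $p$-th square $xy=y'x'$ is not $(x',y')$.

\emph{Step 1: addresses.} Assign to each $x\in A_p$ a pair $(i(x),g_x)$ with $g_x\in F(B_p)$, and to each $y\in B_p$ a pair $(j(y),h_y)$ with $h_y\in F(A_p)$. The letters $a_i$ and $b_i$ receive $(i,1)$. For every square we require
\[
i(x')=i(x),\quad g_{x'}=g_xy,\qquad j(y')=j(y),\quad h_{y'}=xh_y.
\]
Each square introduces exactly one of $x,x'$ and exactly one of $y,y'$, so these rules define the pairs recursively. They also give
\[
\Gamma_-x=\Gamma_-a_{i(x)}g_x,\qquad y\Gamma_+=h_yb_{j(y)}\Gamma_+.
\]
Hence each letter is determined by its pair. Define the \emph{address} of a square to be $(i(x),\,g_xh_y,\,j(y))$. By unique factorization, the address determines the corner $(x,y)$. So distinct squares have distinct addresses.

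For each of the first $p$ squares, $g_xh_y$ lies in $F(B_{p-1})F(A_{p-1})$. This is clear for the first $p-1$. In the last square, $x$ and $y$ are not both new. If $x$ is new then $g_x=g_{x'}y^{-1}$, and if $y$ is new then $h_y=x^{-1}h_{y'}$. In either case only old letters occur.

By the inductive hypothesis, Lemma \ref{lem_ded} applies to the set of these elements $g_xh_y$. So there are a split representation $\pi$ on a set $I$, rows $\xi_1,\ldots,\xi_N$ and columns $\zeta_1,\ldots,\zeta_N$ such that
\begin{equation}\label{eq_delta}
\xi_{i(x)}\,\pi(g_xh_y)\,\zeta_{j(y)}=\begin{cases}1&\text{for the $p$-th square,}\\0&\text{for all earlier squares.}\end{cases}
\end{equation}
Here we take all $\xi_i$ and $\zeta_j$ to be zero except the two named in the last address.

\emph{Step 2: the characters.} Adjoin two indices $0,0'$ to $I$, with $0\prec I\prec0'$ and $0<0'<I$. Extend $\pi(a_i)$ by placing $\xi_i$ in position $(0,I)$, and extend $\pi(b_j)$ by placing $\zeta_j$ in position $(I,0')$. Set all other new off-diagonal entries to zero. This defines a split representation whose $I\times I$ submatrix is $\pi$.

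In it, a letter $x\in A$ has a row $\xi(x)$ in position $(0,I)$ and an entry $\kappa(x)$ in position $(0,0')$. A letter $y\in B$ has a column $\zeta(y)$ in position $(I,0')$. Comparing entries in $xy=y'x'$ gives
\[
\xi(x')=\xi(x)\pi(y),\qquad \zeta(y')=\pi(x)\zeta(y),\qquad \kappa(x')=\kappa(x)+\xi(x)\zeta(y).
\]
The first two equations show that $\xi(x)=\xi_{i(x)}\pi(g_x)$ and $\zeta(y)=\pi(h_y)\zeta_{j(y)}$. Thus $\kappa(x')-\kappa(x)$ is given by \eqref{eq_delta}. Since $\kappa$ vanishes on $A_0$, it vanishes on $A_{p-1}$ and equals $\pm1$ on the new letter. This is the required upper character.

For the lower character, use the order $0'<0<I$ instead. The entry in position $(0,0')$ now belongs to the letters of $B$. The first two equations are unchanged, and the third becomes $\kappa(y')=\kappa(y)+\xi(x)\zeta(y)$. The same conclusion follows.
\end{proof}

\section{Recovery of Colorings from the Quantum Invariants}\label{sec_limit}

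At $q=1$ the matrix $\check R$ is just a signed flip. However, conjugation by $\check R$ has a nontrivial limit on a suitable lattice of operators. Section \ref{sec_lattice} identifies this limit with the coloring rule. Theorems \ref{thm_A} and \ref{thm_B} follow in Section \ref{sec_proofs}.

\subsection{The limit $q\to1$}\label{sec_lattice}
We assume $n\ge1$ in the notation. For $n=0$, omit the index $m+1$ throughout.

Let $\K=\mathbb C(w)$, and let $\mathcal O\subset\K(q)$ be the ring of functions regular at $q=1$. Its maximal ideal is $z\mathcal O$. Let $\mathcal E\subset\End(V)$ be the $\mathcal O$-span of the $E_{ij}$ with $i\le m$ and $j\le m+1$, and let $\mathcal E^0$ be its traceless part. Put
\[
\Lambda=\mathcal O E_{11}\oplus z^{-1}\mathcal E^0.
\]
Give $E_{ij}$ degree $1$ if $j=m+1$ and degree $0$ otherwise. Let $\Lambda_d\subset\End(V^{\otimes d})$ be the part of $\Lambda^{\otimes d}$ of total degree at most $1$. In $\Lambda/z\Lambda$, write $\mathbf 1$ for the class of $E_{11}$ and $\langle x\rangle$ for the class of $z^{-1}x$.

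Fix a split group $H=1+\nn$ on $\{1<\cdots<m\}$. Let $\widehat\nn$ be the algebra obtained by declaring $i\prec m+1$ for all $i\le m$. Consider the commutative ring
\[
\mathcal R=\K[\eta,\epsilon_{ij}]/(\eta^2,\epsilon_{ij}^2),\qquad 1\le i\le N,\quad 1\le j\le r.
\]
Let $\mathfrak a\subset\widehat\nn\otimes\mathcal R$ be the subalgebra of matrices whose last column is divisible by $\eta$. Then $1+\mathfrak a$ is a factorized group. Call $x\in\mathfrak a$ \emph{small} if it lies in some $\epsilon_{ij}\mathfrak a$, and define its color to be $(1+x^+,1-x^-)$. For a tuple of small elements, put
\[
\Phi(x_1,\ldots,x_d)=(\mathbf 1+\langle x_1\rangle)\otimes\cdots\otimes(\mathbf 1+\langle x_d\rangle)\in(\Lambda_d/z\Lambda_d)\otimes_{\K}\mathcal R.
\]
This has degree at most $1$ because $\eta^2=0$. Clearly $\Phi$ is injective.

\begin{lemma}\label{lem_limit}
Conjugation by $\check R^{\pm1}$ or $\tau$ in two adjacent factors, or by $X^{\pm1}$ in one factor, preserves $\Lambda_d$. The induced map sends $\Phi(x_1,\ldots,x_d)$ to $\Phi(x'_1,\ldots,x'_d)$ with all $x'_p$ small. The colors change by $S^{\pm1}$, by the flip, or by conjugation by $X^{\pm1}$, respectively.
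\end{lemma}

\begin{proof}
Conjugation by $X$ fixes degree $0$ and multiplies degree $1$ by $w^{-1}$, which proves the claim for $X^{\pm1}$. The other conjugations preserve degree, so we may take $d=2$. Elements of $\Lambda_2$ involve only the vectors $\bx_i\otimes\bx_j$ with $i,j\le m+1$ and at most one odd index. No signs occur on these vectors. If $P$ is the ordinary flip and $X_q=X|_{w=q}$, then on their span
\[
\tau=P(X_q\otimes X_q^{-1}),\qquad \check R=P(1+z\Omega),\qquad \Omega=\sum_{i<j}E_{ji}\otimes E_{ij}+\frac{q}{q+1}\sum_iE_{ii}\otimes E_{ii}.
\]
Conjugation by $X_q$ is trivial on $\Lambda/z\Lambda$, which proves the claim for $\tau$.

An element $F\in z^{-2}\mathcal E\otimes\mathcal E$ lies in $\Lambda\otimes\Lambda$ exactly when $\tr F$, $z\tr_2F$ and $z\tr_1F$ are regular at $q=1$. Here $\tr_p$ is the partial trace over the $p$-th factor. The four components of the class of $F$ are the values at $q=1$ of
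\[
\tr F,\qquad z\tr_2F,\qquad z\tr_1F,\qquad z^2F.
\]
Let $F\in\Lambda_2$ and $F'=(1+z\Omega)^{\pm1}F(1+z\Omega)^{\mp1}$. Then $\tr F'=\tr F$, and $F'-F\mp z[\Omega,F]$ is regular at $q=1$. Hence $F'\in\Lambda_2$, and modulo $z$,
\[
z^2F'\equiv z^2F,\qquad z\tr_pF'\equiv z\tr_pF\pm\tr_p[\Omega,z^2F].
\]
For the class $\Phi(x,y)$ we have $z^2F\equiv x\otimes y$. Since $x$ and $y$ have zero diagonal,
\[
\tr_2[\Omega,x\otimes y]=[y^-,x],\qquad \tr_1[\Omega,x\otimes y]=[x^+,y].
\]
Put $x'=x+[y^-,x]$ and $y'=y+[x^+,y]$. These are small. Any term that is quadratic in $x$ or in $y$ vanishes, so $x'\otimes y'=x\otimes y$. Thus conjugation by $\check R$ sends $\Phi(x,y)$ to $\Phi(y',x')$.

The three relations \eqref{eq_rule} for these colors are
\begin{align*}
(1+x^+)(1-y^-)&=(1-y'^-)(1+x'^+),\\
(1\pm x^\pm)(1\pm y^\pm)&=(1\pm y'^\pm)(1\pm x'^\pm).
\end{align*}
After expanding, they reduce to
\[
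[y^-,x]^+-[x^+,y]^-=-[x^+,y^-],\qquad \big([x^+,y]+[y^-,x]\big)^\pm=\pm[x^\pm,y^\pm].
\]
Both follow on writing $x=x^++x^-$ and $y=y^++y^-$. Finally, $(x,y)\mapsto(x',y')$ is a bijection on small pairs, inverted by changing the signs of the commutators. This gives the claim for $\check R^{-1}$.
\end{proof}

\begin{proposition}\label{prop_limit}
Let $r\ge m$, let $H$ be a split group of size $m$, and let $\mathbf g\in(H^*)^N$.
\begin{enumerate}
\item If $\rho(\beta^{(r)})=1$, then $\beta\cdot\mathbf g=\mathbf g$.
\item If $n\ge1$ and \eqref{eq_main} holds, then \eqref{eq_J} holds after mapping $\Z[s^{\pm1}][H]$ to the ring of $m\times m$ matrices over $\Q[s^{\pm1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $M=\K^m$ with $s=w^{-r}$. Realize $\widehat H=M\rtimes H$ in $1+\widehat\nn\otimes\K$, with the vector in the last column. The automorphism $t$ is then conjugation by $X^r$. Any tuple $\widehat{\mathbf g}\in(\widehat H^*)^N$ has entries $(\exp x_i^+,\exp(-x_i^-))$ for some $x_i\in\widehat\nn\otimes\K$.

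Let $\theta_1,\ldots,\theta_N$ be commuting indeterminates, and let $\K[\theta]_d$ be the homogeneous polynomials of degree $d$. Since $\widehat\nn^{\,m+1}=0$, the space
\[
\mathfrak b=\bigoplus_{d=1}^m\widehat\nn^{\,d}\otimes\K[\theta]_d
\]
is an algebra closed under $x\mapsto x^\pm$. Let $\widehat{\mathbf g}(\theta)$ be the tuple of colors $(\exp(\theta_ix_i^+),\exp(-\theta_ix_i^-))$ for the factorized group $1+\mathfrak b$. Define a morphism $\psi:1+\mathfrak b\to1+\mathfrak a$ by substituting $\theta_i=\sum_j\epsilon_{ij}$ and multiplying the last column of each element of $\mathfrak b$ by $\eta$. It commutes with $t$. It is injective, since $m\le r$ and the monomials of degree at most $r$ in these $N$ sums are linearly independent.

On the $j$-th strand of the $i$-th cable, place the small element obtained from $\epsilon_{ij}x_i$ by multiplying its last column by $\eta$. As $1+\epsilon x=\exp(\epsilon x)$ when $\epsilon^2=0$, the products of the colors across the $N$ cables form the tuple $\psi(\widehat{\mathbf g}(\theta))$.

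By Lemmas \ref{lem_limit} and \ref{lem_biq}(1), conjugation by $\rho(\beta^{(r)})$ changes the cable products by the action of $\beta$ on colorings. Conjugation by $Z_i$ applies $t$ to the $i$-th product. By \eqref{eq_gens}, conjugation by $\rho'(\beta)$ therefore changes the products by the action of $\beta$ on $t$-colorings, which we denote $\beta_t$. Write $t^k=t^{k_1}\times\cdots\times t^{k_N}$. If \eqref{eq_main2} holds, then $\beta_t$ and $t^l\beta\,t^{-k}$ agree on $\psi(\widehat{\mathbf g}(\theta))$. They then agree on $\widehat{\mathbf g}(\theta)$, because $\psi$ is injective, and on $\widehat{\mathbf g}$, by setting every $\theta_i=1$.

Let $\widehat{\mathbf g}$ range over all lifts of $\mathbf g$. We find that the two sides of \eqref{eq_J} act equally on $M^N$. Since $w^{-r}$ is transcendental over $\Q$, this proves (2). The same argument, applied to the equation $\rho(\beta^{(r)})=1$, proves (1).
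\end{proof}

\subsection{Proofs of Theorems \ref{thm_A} and \ref{thm_B}}\label{sec_proofs}
Fix $\beta\in\VB_N$. Let $\Theta\subset\Gamma$ be the finite set of group elements occurring in $\mathbf u$, in $\beta\cdot\mathbf u$, or in an entry of $J_\beta(\mathbf u,s)$. Choose $\pi$ as in Theorem \ref{thm_sep}, and let $m_0$ be its size. Adding trivial summands gives such a $\pi$ of every size $m\ge m_0$.

\begin{proof}[Proof of Theorem \ref{thm_A}]
Lemma \ref{lem_easy} gives (1)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is trivial.

Assume (4). By Proposition \ref{prop_limit}(2), applied to $\mathbf g=\pi(\mathbf u)$, the matrix
\[
J_\beta(\mathbf u,s)-s^lJ_\beta(\mathbf u,1)s^{-k}
\]
vanishes when each $\gamma\in\Theta$ is replaced by the matrix $\pi(\gamma)$. By linear independence, it already vanishes over $\Z[s^{\pm1}][\Gamma]$. Since $\mathbf u$ is universal, \eqref{eq_J} holds for every $G$ and $\mathbf g$. Proposition \ref{prop_OU}(2) now gives (2).

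Assume (2). By Lemma \ref{lem_proj}, $\beta$ is equivalent as a tangle to a braid word $\beta'$ with a numbering of type $(k,l)$. By Lemma \ref{lem_biq}(2), $\beta$ and $\beta'$ act equally on every $(G^*)^N$. So $\beta=\beta'$ in $\VB_N$ by Proposition \ref{prop_OU}(1), and (1) holds.
\end{proof}

The proof of (4)$\Rightarrow$(2) also gives the following.

\begin{corollary}\label{cor_OU}
Every reduced OU diagram of an AC virtual braid has an Alexander numbering.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Suppose $\rho(\beta^{(r)})=1$ with $r\ge m\ge m_0$. Proposition \ref{prop_limit}(1) gives $\pi(\beta\cdot\mathbf u)=\pi(\mathbf u)$, so $\beta\cdot\mathbf u=\mathbf u$. Then $\beta$ acts trivially on every $(G^*)^N$, and $\beta=1$ by Proposition \ref{prop_OU}(1).

Thus the representations $\beta\mapsto Q^{m|0}(\beta^{(m)})$, which are defined over $\Z[q^{\pm1}]$, have trivial common kernel. Finitely generated linear groups are residually finite by Mal'cev's theorem, so $\VB_N$ is residually finite.

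For $n=0$ we have $\check R^{\pm1}\equiv\tau\equiv P$ modulo $q-1$. Let $C_d$ be the group of invertible matrices over $\Z[q^{\pm1}]$ congruent to $1$ modulo $(q-1)^d$. Then $\VP_N$ maps into $C_1$. We have $[C_1,C_d]\subseteq C_{d+1}$ and $\bigcap_dC_d=1$, and each $C_d/C_{d+1}$ embeds in an additive group of integer matrices. So the groups $C_1/C_d$ are torsion-free nilpotent, and $\VP_N$ is residually torsion-free nilpotent.

Lastly, let $\mathcal J\subset\Z[\VB_N]$ be the ideal generated by the $\sigma_i^{\pm1}-\chi_i$. It maps to matrices divisible by $q-1$. Hence the coefficient of $(q-1)^d$ in any matrix entry vanishes on $\mathcal J^{d+1}$, which is to say that it has finite type. These coefficients separate $\VB_N$.
\end{proof}

\section{Calculations $\&$ Examples}\label{sec_calc}

\subsection{Bounded cables $\&$ links: proof of Theorem \ref{thm_C}}
Let $\lambda_2=\chi_1\circ\sigma_1$ and $\lambda_3=\chi_2\circ\lambda_2\circ\chi_2$. The pure braid $\lambda_j$ has one classical crossing, which is positive and has strand $1$ over strand $j$. By the formula for $\check R$, the matrix $\widetilde\rho(\lambda_j^{(r)})$ sends a basis tensor to a multiple of itself plus multiples of rearrangements of it. In each such rearrangement, the sum of the indices on the first cable is strictly larger. So the two matrices are simultaneously triangular on each weight space, and these spaces have dimension at most $(rN)!$. The same is true for $\rho$.

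(1) A group of triangular matrices of size $d$ is solvable of derived length at most $d$. Let $W$ be a nontrivial reduced word in the $(r_0N)!$-th derived subgroup of the free group on $\lambda_2,\lambda_3$. Then $\widetilde\rho(W^{(r)})=\rho(W^{(r)})=1$ for all $m,n$ and all $r\le r_0$.

The diagram $W$ is a reduced OU diagram. If the braid were AC, Corollary \ref{cor_OU} would give a numbering of $W$ itself. Let $d_j$ be the label of strand $1$ minus that of strand $j$. In a numbered diagram, $\lambda_j^{\pm1}$ changes $d_j$ from $\pm1$ to $\mp1$, and it changes the parity of the other difference. So the same letter cannot occur twice in a row, and three consecutive subscripts cannot alternate. A reduced word with a numbering therefore has length at most two. But $W$ is a nontrivial element of the commutator subgroup, so it has length at least four. Hence $W$ is not AC.

(2) Let $L$ be the closure of $W=\lambda_2\lambda_3\lambda_2^{-1}\lambda_3^{-1}\in\VP_3$. The matrix $\widetilde\rho(W^{(r)})$ is a commutator of triangular matrices, so its diagonal entries are all $1$. By \cite{CP}, Theorem 5.4.2, the value of $\widetilde Q^{m|n}\circ\Zh$ on $L^{(r)}$ is $\tr(\widetilde\rho(W^{(r)})\mu^{\otimes3r})$, where $\mu$ is a diagonal matrix not involving $w$. This equals $(\tr\mu)^{3r}$, which is independent of $w$.

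All virtual linking numbers of $L$ vanish. So on any diagram of $L$, the equations \eqref{eq_label} have a solution, unique up to a constant on each component. Form the sum $\sum\sgn(c)s^{\ind(c)}$ over the crossings of component $1$ over component $2$. By the local argument in Lemma \ref{lem_proj}, this is a link invariant up to powers of $s$ (compare Kauffman \cite{Kau}). On a numbered diagram it would equal the virtual linking number, which is zero. In the closure of $W$, the two relevant crossings have opposite signs and their indices differ by one. So the sum is nonzero and $L$ is not AC. \hfill$\square$

\subsection{A state sum for $\widetilde f^{\,m|m}$}
Let $n=m$, and let $D$ be a virtual knot diagram drawn with all crossings pointing upwards. We expand the matrices of Section \ref{sec_reps} in the usual way (see Turaev \cite{Tur}). A \emph{state} consists of a set $\Sigma$ of classical crossings, which are given the oriented smoothing, and an index in $\{1,\ldots,2m\}$ for each resulting closed curve. At each crossing of $\Sigma$, the incoming over-arc must have a smaller index than the incoming under-arc.

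For a curve $C$ of a state, let $\rot(C)$ be its clockwise rotation number. Let $\iota(C)$ be the sum of the signs of its unsmoothed over-crossings, minus the sum of the signs of its unsmoothed under-crossings. Put $\nu_i=\nu_{2m+1-i}=q^{2i-1}$ for $i\le m$.

\begin{lemma}\label{lem_state}
The polynomial $\widetilde f^{\,m|m}_D$ is the sum over all states of the product of the following factors:
\begin{enumerate}
\item $\sgn(c)\,z$ for each $c\in\Sigma$;
\item $q^{(-1)^{|i|}\sgn(c)}$ for each unsmoothed classical crossing $c$ whose strands both have index $i$;
\item $(-1)^{|i|}\nu_i^{\rot(C)}$ for each curve $C$ of index $i$;
\item $(qw)^d$, where $d$ is the sum of $\iota(C)$ over the curves whose index is even, that is, at most $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factors (1) and (2) are read from $\check R^{\pm1}$. The cups and caps of \cite{CP}, Section 3.2, contribute $((-1)^{|i|}\nu_i)^{\rot(C)}$ for each curve. Each unsmoothed crossing of two odd strands, classical or virtual, contributes $-1$. By Whitney's formula, a closed plane curve $C$ has $\rot(C)+1$ double points modulo $2$, and two closed curves meet an even number of times. So the signs combine to one $-1$ for each odd curve, giving (3).

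An unsmoothed crossing with incoming indices $i,j$ from left to right contributes $w^{|j|-|i|}$ if it is classical and $q^{|i|-|j|}$ if it is virtual. The sum of $|j|-|i|$ over the classical ones is $d$. The sum over all of them is the intersection number of the even curves with the odd curves in the plane, which is zero. This gives (4).
\end{proof}

Let $c_d(D)\in\Z[q^{\pm1}]$ be the coefficient of $w^d$ in $\widetilde f^{\,m|m}_D$.

\begin{lemma}\label{lem_curl}
For $d\neq0$, whether $(q+1)^3$ divides $c_d(D)$ depends only on the virtual knot type of $D$.
\end{lemma}

\begin{proof}
By \cite{CP}, Theorem 5.3.2, we need only consider adding a virtual curl. In each state, this changes the rotation number of one curve by the same amount $\pm1$. Put $q=-e^h$, so that $z=O(h)$. We claim that $c_d$ is multiplied by $-e^{\pm mh}$ modulo $h^3$.

States with $\Sigma=\varnothing$ have $d=0$. States with $|\Sigma|\ge2$ have weight $O(h^2)$, and they are multiplied by $-1+O(h)$. If $|\Sigma|=1$ and $d\neq0$, then one curve is even and the other is odd, and the crossing determines which. Summing over their indices gives a factor $p_ap_b$, where $a,b$ are the rotation numbers and
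\[
p_a=\sum_{i=1}^mq^{(2i-1)a}=(-1)^ae^{mah}\big(m+O(h^2)\big).
\]
These terms are $O(h)$, and they are multiplied by $-e^{\pm mh}(1+O(h^2))$. The claim follows.
\end{proof}

\subsection{A slice knot: proof of Theorem \ref{thm_D}}
Let $D$ be a diagram with Gauss code
\[
(O1\ U4\ U3\ O2)\ (O3\ U6\ U5\ O4)\ (O5\ U2\ U1\ O6),
\]
read as a single cyclic word. Crossings $1,3,5$ are positive and crossings $2,4,6$ are negative. Let $K$ be the virtual knot type of $D$.

Two saddles split $D$ into three components, whose cyclic Gauss codes are the three bracketed blocks. In this link, $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$ are cancelling pairs. Removing them leaves a trivial link, and two deaths leave the unknot. Hence $K$ is slice.

We compute $c_{-2}(D)$ modulo $(q+1)^3$. Since $z$ has a simple zero at $q=-1$, only states with $|\Sigma|\le2$ matter. Let $L_c$ be the part of the code running from $Uc$ to $Oc$. It ends in the incoming over-arc at $c$, so it lies on the side with the smaller index when $c$ is smoothed. For example,
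\[
L_3=(O2),\qquad L_4=(U3\ O2\ O3\ U6\ U5).
\]
Both have $\iota=-1$. The code has the symmetry $c\mapsto c+2 \pmod 6$, so $\iota(L_c)=-1$ for all $c$. Hence no state with $|\Sigma|\le1$ has $d=-2$.

The fifteen pairs of crossings form five orbits of size three under the symmetry. For these states we may set $q=-1$ in every factor except $z^2$.
\begin{enumerate}
\item $\Sigma=\{2,3\}$ or $\{2,4\}$. The smoothing has one curve, so there are no states.
\item $\Sigma=\{3,4\}$. The three curves, in increasing order of index, have $\iota=-1,0,1$. So $d\in\{0,-1\}$.
\item $\Sigma=\{1,3\}$. The curves are $L_1=(O6)$, $L_3=(O2)$, and a third curve whose index exceeds both of theirs. We have $d=-2$ exactly when $L_1,L_3$ are even and the third curve is odd. The crossings with equal indices are then $4$ and $5$. Factors (1) and (2) of Lemma \ref{lem_state} sum to $m^3z^2$.
\item $\Sigma=\{3,6\}$. The curves are $L_3=(O2)$, $L_6=(U5\ O4\ O5\ U2\ U1)$ and $(O1\ U4)$. Again $d=-2$ exactly when the first two are even and the third is odd. Crossing $5$ always has equal indices. Crossing $2$ has equal indices exactly when $L_3$ and $L_6$ do. Factors (1) and (2) sum to
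\[
-z^2\cdot m\big(m-m(m-1)\big)=m^2(m-2)z^2.
\]
\end{enumerate}
Every contributing state has exactly one odd curve, and the rotation numbers of its curves add up to $\rot(D)$. So factor (3) is always $-(-1)^{\rot(D)}$ at $q=-1$, and factor (4) is $w^{-2}$. Adding the orbits gives
\[
c_{-2}(D)\equiv-(-1)^{\rot(D)}\,6m^2(m-1)\,(q-q^{-1})^2\pmod{(q+1)^3}.
\]
This vanishes for $m=1$, as it must by \cite{BC}. For $m\ge2$ it is not divisible by $(q+1)^3$. By Lemma \ref{lem_curl}, the coefficient of $w^{-2}$ in $\widetilde f^{\,m|m}$ is then nonzero on every diagram of $K$. \hfill$\square$

\end{document}
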